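\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}

\title{The Berg--Dur\'an fixed point measure: the Riemann surface of its density and the distribution of its exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg and Dur\'an showed that the solution of $(m_0+\cdots+m_n)m_n=1$ is the moment sequence of a density $\mathcal D(t)=\sum\rho_\xi t^{-\xi}$ on $]0,1[$. We prove that the Riemann surface of $\mathcal D$ is exactly the universal covering of $\C\setminus\{0,1\}$: the density continues along every path, and non-homotopic paths never give the same branch. At $t=1$ we obtain the exact form $\mathcal D(e^{-u})=(2\pi u)^{-1/2}u^{-u/4}G(u)$, where $G$ is an explicit power series with radius of convergence $2\pi$. We also find the distribution function of the weights $\rho_\xi$ with the optimal remainder and the optimal constant, and the sizes of the largest and smallest weights.
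\end{abstract}

2020 {\it Mathematics Subject Classification}: primary 44A60; secondary 30D05, 30B40.

Keywords: Hausdorff moment sequence, analytic continuation, Abel's equation

\section{Introduction and main results}

A sequence $(a_n)_{n\ge0}$ is a Hausdorff moment sequence if it consists of the moments of a positive measure on $[0,1]$. Berg and Dur\'an proved in \cite{bd1} that the non-zero sequences of this kind are preserved by
$$
T((a_n))_n=1/(a_0+\cdots+a_n).
$$
In \cite{bd2} they determined the probability measure $\mu$ whose moments $(m_n)_n$ form the fixed point of $T$. Their description uses the function
$$
f(z)=\int_0^1\frac{1-t^z}{1-t}\,d\mu(t),\quad \Re z>0,
$$
for which $f(n+1)=1/m_n$. We collect what we need from \cite[Theorems 1.1, 1.4 and Lemma 3.3]{bd2}.

The function $f$ is meromorphic in $\C$, and
\begin{equation}\label{eq:fe}
f(z)=\psi(f(z+1)),\quad\text{where }\psi(w)=w-1/w.
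\end{equation}
Its zero set $Z$ consists of $0$ and, for each $p\ge1$, of $2^{p-1}$ points $\xi_{p,k}\in\left]-p-1,-p\right[$. With the positive weights $\rho_\xi=1/f'(\xi)$, $\xi\in Z$, also written $\rho_0$ and $\rho_{p,k}$, one has
\begin{equation}\label{eq:pf}
\frac1{f(z)}=\sum_{\xi\in Z}\frac{\rho_\xi}{z-\xi},\qquad
f(z)=\sum_{\xi\in Z}\sum_{l=1}^\infty\left(\frac{\rho_\xi}{l-\xi}-\frac{\rho_\xi}{z+l-\xi}\right).
\end{equation}
Thus $f$ maps the upper half-plane $\HH$ into itself, and it is an increasing concave bijection of $]-1,\infty[$ onto $\R$. Moreover
\begin{equation}\label{eq:fas}
f(s)\sim\sqrt{2s},\qquad f'(s)\sim1/\sqrt{2s},\qquad s\to\infty.
\end{equation}
The main theorem of \cite{bd2} states that $\mu$ has the increasing and convex density
\begin{equation}\label{eq:D}
\mathcal D(t)=\sum_{\xi\in Z}\rho_\xi t^{-\xi},\quad 0<t<1.
\end{equation}
It is also shown there that $\mathcal D(t)\sim1/\sqrt{2\pi(1-t)}$ for $t\to1$, and that $\rho_{p,k}\le p+2$.

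Later papers have treated an iteration formula for $f$ \cite{bd3}, the iterates of $T$ \cite{bb},\cite{bp}, and the asymptotic expansion of $1/m_n$ \cite{fi}. As far as we know, the description of $\mathcal D$ has not been taken further. Our main result determines it as a global analytic function.

\begin{thm}\label{thm:a}
The density $\mathcal D$ can be continued analytically along every path in $\C\setminus\{0,1\}$ starting in $]0,1[$. Two such paths with the same end points lead to the same germ if and only if they are homotopic in $\C\setminus\{0,1\}$.

Hence the Riemann surface of $\mathcal D$ is the universal covering of $\C\setminus\{0,1\}$, and on every sheet $0$, $1$ and $\infty$ are branch points of infinite order.
\end{thm}

All the branches are given explicitly by Proposition \ref{prop:mon}. The first assertion of the theorem belongs to the circle of ideas of \'Ecalle \cite{ec}. He showed that the Borel transform of the Fatou coordinate of a parabolic germ continues along all paths avoiding $2\pi i\Z$, and that its singularities are governed by the horn maps, see also \cite{ds1},\cite{ds2}. Proposition \ref{prop:mon} is a form of his bridge equation, which we prove directly in our setting. That theory provides a surface to which the function extends. The new point in Theorem \ref{thm:a} is the converse: none of the possible singularities is absent on any sheet, and no two sheets carry the same function.

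The singularity at $t=1$ has a simple exact form. We shall see that
\begin{equation}\label{eq:C}
C=\lim_{s\to\infty}\left(s-\tfrac12f(s)^2-\tfrac12\log f(s)\right)
\end{equation}
exists (numerically $C\approx0.409$). Let $\alpha_1=1/8$, $\alpha_2=-5/96,\ldots$ be the rational numbers for which the formal series
\begin{equation}\label{eq:formal}
\widehat\Phi(w)=\tfrac12w^2+\tfrac12\log w+C+\sum_{k\ge1}\alpha_kw^{-2k}
\end{equation}
satisfies $\widehat\Phi\circ\psi=\widehat\Phi-1$. Define polynomials $q_k$ by $\exp(u\sum_{k\ge1}\alpha_kx^k)=\sum_{k\ge0}q_k(u)x^k$.

\begin{thm}\label{thm:b}
There is a holomorphic function $G$ in the strip $|\Im u|<2\pi$ such that
$$
\mathcal D(e^{-u})=\frac{u^{-u/4}}{\sqrt{2\pi u}}\,G(u),\quad u>0.
$$
The Taylor series of $G$ at $0$ has radius of convergence exactly $2\pi$. It is determined by the formulas
\begin{equation}\label{eq:G}
G(u)=\frac{\sqrt\pi}{2}\,2^{u/4}e^{Cu}\sum_{k=0}^{n-1}\frac{q_k(u)(u/2)^k}{\Gamma(k+\frac32-\frac u4)}+O(u^n),\quad n\ge1.
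\end{equation}
\end{thm}

The asymptotic formula of \cite{bd2} is the statement $G(0)=1$.

We next turn to the terms of (\ref{eq:D}). Put $N(x)=\sum_{\xi\ge-x}\rho_\xi$.

\begin{thm}\label{thm:c}
Define $\mathcal R(x)$ for large $x$ by
$$
N(x)=\frac1\pi\sqrt{2x+\tfrac12\log(2x)+2C+1}+\mathcal R(x).
$$
Then $\mathcal R(x)=O(1/x)$, and the set of limit points of $x\mathcal R(x)$ for $x\to\infty$ is exactly the interval $[-\rho_0/(2\pi),\rho_0/(2\pi)]$.
\end{thm}

In particular, the zeros in a subinterval of $[-p-1,-p]$ of length $\delta$ have total weight $\delta/(\pi\sqrt{2p})+O(1/p)$, uniformly in the subinterval. Such sums are values of iterates of the transfer operator of Boole's transformation $\psi$. The first order asymptotics of these iterates go back to Thaler \cite{th}, see also \cite{mt},\cite{aa}. What Theorem \ref{thm:c} adds is the sharp remainder.

\begin{thm}\label{thm:d}
For $p\to\infty$ we have
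$$
\max_k\rho_{p,k}\sim\frac{\rho_0^2}{(2p)^{3/2}},
$$
and $3^p\min_k\rho_{p,k}$ stays between two positive constants.
\end{thm}

Section 2 contains the facts about $\psi$ that we need. In Section 3 we continue $\mathcal D$ and prove Theorem \ref{thm:b}. Theorem \ref{thm:a} is proved in Section 4, and the last two theorems in Section 5. The letter $K$ denotes positive constants which may change from line to line.

\section{Abel's equation for the rational function $\psi$}

On the Riemann surface of the logarithm we consider the sectors
$$
S_j=\{w : |w|>R,\ |\arg w-j\pi/2|<3\pi/8\},\quad j\in\Z,
$$
where $R$ is sufficiently large.

\begin{lem}\label{lem:fatou}
There are univalent functions $\Phi_j$ on $S_j$, all with the uniform asymptotic expansion (\ref{eq:formal}), such that $\Phi_j(\psi(w))=\Phi_j(w)-1$ when $w,\psi(w)\in S_j$. They satisfy
\begin{equation}\label{eq:sym}
\Phi_{j+2}(e^{i\pi}w)=\Phi_j(w)+i\pi/2,\qquad\Phi_{-j}(\bar w)=\overline{\Phi_j(w)},
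\end{equation}
and $f(\Phi_0(w))=w$ on $S_0$.
\end{lem}

\begin{proof}
In the variable $\zeta=-w^2/2$ the map $\psi$ becomes $\zeta\mapsto\zeta+1+1/(4\zeta)$. We use the classical theorem on Fatou coordinates in the form \cite[Theorem 2]{ds1}. In each of the regions $|\arg(\pm\zeta)|<3\pi/4$, $|\zeta|$ large, there is a univalent function $v^\pm$ conjugating this map to translation by $1$. It is unique up to an additive constant, and it has the formal solution $\zeta-\frac14\log\zeta+\cdots$ as uniform asymptotic expansion.

Put $\Phi_j(w)=-v^\pm(-w^2/2)+\mathrm{const}$, with the plus sign for odd $j$. We choose the constants so that all the expansions have the form (\ref{eq:formal}) with the same real constant term. Uniqueness gives (\ref{eq:sym}).

For large real $s$ the function $\Phi_0(f(s))-s$ has period $1$ by (\ref{eq:fe}). Its derivative tends to $0$ by (\ref{eq:fas}), since $\Phi_0'(w)\sim w$. It is therefore constant. So the limit (\ref{eq:C}) exists, and with $C$ as the constant term we get $\Phi_0(f(s))=s$. The identity theorem gives the last assertion.
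\end{proof}

By Rouch\'e's theorem $\Phi_j(S_j)$ contains all large $z$ with $|\arg z-j\pi|\le2\pi/3$. In particular $g=\Phi_1^{-1}$ is defined in a left half-plane $\Re z<-R_1$, where
\begin{equation}\label{eq:g}
g(z-1)=\psi(g(z)),\qquad g(z)\sim i\sqrt{-2z},\qquad g'(z)=O(|z|^{-1/2}).
\end{equation}

\begin{lem}\label{lem:global}
The function $\Phi_1$ extends holomorphically to $\HH$. There it satisfies $\Phi_1\circ\psi=\Phi_1-1$ and
$$
\left|\Phi_1(w)-\tfrac12w^2-\tfrac12\log w-C\right|\le K(\Im w)^{-2}.
$$
\end{lem}

\begin{proof}
For $w\in\HH$ put $\chi(w)=\frac12w^2+\frac12\log w+C$ and
$$
\varepsilon(w)=\chi(\psi(w))-\chi(w)+1=\tfrac12w^{-2}+\tfrac12\log(1-w^{-2}).
$$
This is $O(|w|^{-4})$ for $|w|\ge2$ and $O((\Im w)^{-2})$ for $|w|\le2$. Let $w_k=\psi^{\circ k}(w)$ and $y_k=\Im w_k$. Since $y_{k+1}=y_k(1+|w_k|^{-2})$, we get
$$
|\varepsilon(w_k)|\le\frac{K}{y_k^2(1+|w_k|^2)}=\frac K{y_k^2}\left(1-\frac{y_k}{y_{k+1}}\right)\le K\left(\frac1{y_k^2}-\frac1{y_{k+1}^2}\right).
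$$
Hence $\chi(w_n)+n=\chi(w)+\sum_{k<n}\varepsilon(w_k)$ converges, boundedly on compact sets, to a holomorphic function with the two stated properties. For $w=iy$, $y>R$, the limit equals $\Phi_1(w)$, because $\Phi_1(w)=\Phi_1(w_n)+n$ and $w_n\to\infty$ along the imaginary axis.
\end{proof}

The {\it horn map} $E=\Phi_1\circ f$ is holomorphic in $\HH$, and $E(z)-z$ has period $1$. On $S_0\cap S_1$ we have $E\circ\Phi_0=\Phi_1$, so $E(z)-z\to0$ for $\Im z\to\infty$. Therefore $E$ has an inverse $Q$ in a half-plane $\Im z>Y$, and
\begin{equation}\label{eq:Q}
Q(z)=z+\sum_{n\ge1}B_ne^{2\pi inz},\qquad\Phi_0=Q\circ\Phi_1\ \text{ on }S_0\cap S_1.
\end{equation}

The next lemma is a known non-degeneracy property in the theory of parabolic renormalization, cf.\ \cite[Lemma 4.5.2]{sh}. We include a direct proof.

\begin{lem}\label{lem:B}
$B_1\ne0$.
\end{lem}

\begin{proof}
Let $z_*=\Phi_1(2i)$ and
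$$
W=\C\setminus\{z_*+n-it : n\in\Z,\ t\ge0\},\qquad W_k=\{z\in W:\Re z<\Re z_*+k\}.
$$
The domains $W_k$, $k\in\Z$, are simply connected, and $g$ is defined on $W_k$ when $-k$ is large. Suppose that $g:W_k\to\HH$ is holomorphic with $\psi(g(z))=g(z-1)$. Then $\Phi_1(g(z))=z$ by the identity theorem, so $g$ omits the value $2i$. Since $\psi:\HH\setminus\{i\}\to\HH\setminus\{2i\}$ is a covering, the function $g(z-1)$ on $W_{k+1}$ has a lift which extends $g$. By induction we obtain $g:W\to\HH$, and $g$ is injective because $\Phi_1(g(z))=z$.

We may assume $Y>\Im z_*$. For large $z$ with $\arg z=5\pi/8$ we have $g(z)\in S_0\cap S_1$, hence $g(z)=f(Q(z))$. This identity then holds for $\Im z>Y$. Fix $z_0$ in that half-plane, so that $g(z_0+n)\sim\sqrt{2n}$ for $n\to\infty$. Translation by $1$ is an automorphism of $W$. By the Schwarz--Pick lemma, the hyperbolic distance in $\HH$ between $g(z+n)$ and $g(z_0+n)$ is therefore bounded for $z$ in a compact subset of $W$. Thus
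$$
|g(z+n)-g(z_0+n)|\le K\,\Im g(z_0+n)=o(\sqrt n),
$$
and $g(z+n)\in S_0$ for large $n$. The expression $\Phi_0(g(z+n))-n$ is independent of large $n$. It extends $Q$ to $W$, with $Q(z+1)=Q(z)+1$ and $f\circ Q=g$. The last identity shows that $Q$ is injective and has its values in $\HH$.

Put $v=e^{2\pi iz_*}$. The formulas $h(e^{2\pi iz})=e^{2\pi iQ(z)}$, $h(0)=0$ now define a bounded univalent function on $\C\setminus v[1,\infty[$, and $h(q)=q+2\pi iB_1q^2+\cdots$. Consequently
$$
\frac1{4v}\,h\left(\frac{4vq}{(1+q)^2}\right)=q+(8\pi ivB_1-2)q^2+\cdots
$$
is bounded and univalent in the unit disc. By Bieberbach's theorem \cite[Theorem 2.2]{du}, the second coefficient of a normalized univalent function has modulus less than $2$, except for the rotations of the Koebe function. These are unbounded, so $B_1\ne0$.
\end{proof}

We define polynomials $P_n$ by
$$
\exp\Big(u\sum_{n\ge1}B_nq^n\Big)=\sum_{n\ge0}P_n(u)q^n.
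$$
By Lemma \ref{lem:B}, $P_n$ has degree exactly $n$, with leading coefficient $B_1^n/n!$.

\section{Analytic continuation of the density}

We work in the variable $u=-\log t$ with the functions
$$
I(u)=2\pi iu\sum_{\xi\in Z}\rho_\xi e^{\xi u}\quad(\Re u>0),\qquad\kappa(u)=-e^{-i\pi u/2}.
$$
Thus $I(u)=2\pi iu\,\mathcal D(e^{-u})$ for $u>0$. Let $\mathcal C$ be the contour which comes from infinity along $\arg w=-\pi/3$, follows a circle $|w|=R'>R$ inside $S_0$, and leaves along $\arg w=\pi/3$.

\begin{lem}\label{lem:int}
For $u>0$ we have $I(u)=\int_{\mathcal C}e^{u\Phi_0(w)}w^{-2}\,dw$.
\end{lem}

\begin{proof}
The integral does not depend on $R'$. For large $R'$ the curve $\Phi_0(\mathcal C)$ lies in the set $|z|\ge1$, $|\arg z|\le3\pi/4$, and its ends have the directions $\mp2\pi/3$. On this set $\sum\rho_\xi/|z-\xi|\le K\sum\rho_\xi/(1-\xi)<\infty$. We may therefore integrate (\ref{eq:pf}) termwise:
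$$
2\pi i\sum_\xi\rho_\xi e^{\xi u}=\int_{\Phi_0(\mathcal C)}\frac{e^{uz}}{f(z)}\,dz=\int_{\mathcal C}e^{u\Phi_0(w)}\Phi_0'(w)\,\frac{dw}w.
$$
Integration by parts gives the result.
\end{proof}

\begin{lem}\label{lem:local}
There is a holomorphic function $\Lambda$ on the part $0<|u|<1$ of the Riemann surface of the logarithm, bounded when $u\to0$ with bounded argument, such that
\begin{equation}\label{eq:IL}
I(u)=\Lambda(u)-\Lambda(e^{2\pi i}u),\quad 0<u<1.
\end{equation}
The continuation of $I$ given by this formula satisfies
\begin{equation}\label{eq:kappa}
I(e^{2\pi i}u)=\kappa(u)I(u).
\end{equation}
\end{lem}

\begin{proof}
On $S_0\cap S_1$ we have $\Im\Phi_1(w)\ge|w|^2/3$ for large $w$. By (\ref{eq:Q}) and (\ref{eq:sym}) it follows that $\Phi_j-\Phi_{j+1}=O(e^{-2|w|^2})$ on $S_j\cap S_{j+1}$ for each $j$. Hence
$$
e^{u\Phi_j}-e^{u\Phi_{j+1}}=O(e^{-|w|^2})\quad\text{on }S_j\cap S_{j+1},\ \text{uniformly for }|u|<1.
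$$
We can therefore choose, one after another, primitives $\Omega_j(u,w)$ of $e^{u\Phi_j(w)}w^{-2}$ on $S_j$, holomorphic in $|u|<1$, such that $\Omega_j-\Omega_{j+1}\to0$ when $w\to\infty$ in $S_j\cap S_{j+1}$. Two such families differ by a holomorphic function of $u$, $|u|<1$, which does not depend on $j$.

Call $\theta$ {\it admissible} for $u$ if $|2\theta+\arg u-\pi|<\pi/2$. In such a direction $e^{u\Phi_j}$ decays like a Gaussian. Put
$$
\Lambda(u)=\lim_{s\to\infty}\Omega_j(u,se^{i\theta}),
$$
where $\theta$ is admissible and the ray lies in $S_j$. The limit is independent of $j$ by construction and of $\theta$ by Cauchy's theorem, and it is holomorphic in $u$. Let $\arg u$ be bounded and take $2\theta=\pi-\arg u$. On the ray we have $\Re(u\Phi_j)\le|u|(-s^2/2+K\log s)\le K$, so the integrand is $O(s^{-2})$. This proves the boundedness.

For $u>0$ the direction $\pi/3$ is admissible for $u$, and $-\pi/3$ is admissible for $e^{2\pi i}u$. So Lemma \ref{lem:int} gives (\ref{eq:IL}).

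By (\ref{eq:sym}), the functions $\kappa(u)^{-1}\Omega_{j-2}(u,e^{-i\pi}w)$ form another family of primitives of the same kind. Hence $\Lambda(e^{2\pi i}u)-\kappa(u)\Lambda(u)$ is single-valued. Equating its values at $u$ and $e^{2\pi i}u$ gives (\ref{eq:kappa}).
\end{proof}

Let $\Delta$ be the plane cut along the half-lines $2\pi im+\left]-\infty,0\right]$, $m\in\Z$. We write $\varphi^*(u)=\overline{\varphi(\bar u)}$ and
$$
I_m(u)=I(u-2\pi im),\qquad\kappa_m(u)=\kappa(u-2\pi im)=e^{-\pi^2m}\kappa(u).
$$

\begin{prop}\label{prop:mon}
The functions $I_l$ extend holomorphically to $\Delta$, and they can be continued across each open cut from either side. When the cut ending at $2\pi im$ is crossed from above, $I_l$ turns into $I_l+c_{l,m}I_m$, where
\begin{equation}\label{eq:c}
c_{l,m}(u)=\begin{cases}
-P_{l-m}(u-2\pi il),& l>m,\\
\kappa_m(u)-1,& l=m,\\
\kappa_m(u)P^*_{m-l}(u-2\pi il),& l<m.
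\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Let $w_0=2Re^{i\pi/4}$ and
$$
L(v)=\int_{w_0}^{\infty e^{i\theta}}e^{v\Phi_1(w)}w^{-2}\,dw,
$$
where the path lies in $S_1$ and $\theta\in\left]\pi/8,7\pi/8\right[$ is admissible for $v$. This defines a holomorphic function for $|\arg v|<5\pi/4$. For $|v|<1$ we have, using (\ref{eq:sym}) in the second formula,
\begin{equation}\label{eq:LL}
L(v)=\Lambda(v)-\Omega_1(v,w_0),\qquad L^*(v)=\Lambda(e^{2\pi i}v)-\Omega_{-1}(v,\bar w_0).
\end{equation}

Fix $k\ge1$. By (\ref{eq:Q}) we have on $S_0\cap S_1$, locally uniformly in $u\in\C$,
$$
\delta_k(u,w):=e^{u\Phi_0}-\sum_{n=0}^{k-1}P_n(u)e^{(u+2\pi in)\Phi_1}=O\left(\left|e^{(u+2\pi ik)\Phi_1}\right|\right).
$$
Let $u>0$. The direction $\pi/3$ is admissible for every $u+2\pi in$, $n\ge0$, and all directions in $[\pi/4,\pi/3]$ are admissible for $u+2\pi ik$. Hence
$$
\int_{w_0}^{\infty e^{i\pi/3}}e^{u\Phi_0}\frac{dw}{w^2}=\sum_{n=0}^{k-1}P_n(u)L(u+2\pi in)+\int_{w_0}^{\infty e^{i\pi/4}}\delta_k(u,w)\frac{dw}{w^2}.
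$$
On the last ray $\Phi_1(w)=i|w|^2/2+O(\log|w|)$, so the last integral is holomorphic for $\Im u>-2\pi k$. The lower end of $\mathcal C$ is treated by complex conjugation, and the integral from $\bar w_0$ to $w_0$ is entire. We obtain
\begin{equation}\label{eq:dec}
I(u)=H_k(u)+\sum_{n=0}^{k-1}\big(P_n(u)L(u+2\pi in)-P_n^*(u)L^*(u-2\pi in)\big)
\end{equation}
with $H_k$ holomorphic for $|\Im u|<2\pi k$. As $k$ is arbitrary, this proves the first assertion.

By the identity theorem it suffices to verify the second assertion near the end of the cut. Put $v=u-2\pi im$, $|v|<1$. Crossing from above replaces $v$ by $e^{2\pi i}v$, so the case $l=m$ is (\ref{eq:kappa}). For $l\ne m$, formulas (\ref{eq:dec}) and (\ref{eq:LL}) show that, up to a function holomorphic at $v=0$, $I_l(u)$ equals
$$
P_{l-m}(u-2\pi il)\Lambda(v)\quad(l>m),\qquad-P^*_{m-l}(u-2\pi il)\Lambda(e^{2\pi i}v)\quad(l<m).
$$
By Lemma \ref{lem:local} the crossing adds $-I(v)$ to $\Lambda(v)$ and $-\kappa(v)I(v)$ to $\Lambda(e^{2\pi i}v)$. This gives (\ref{eq:c}).
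\end{proof}

Let $\mathcal E$ be the space of finite sums $J=\sum a_lI_l$ with entire coefficients $a_l$. Let $b_m$ denote continuation across the $m$-th cut from above, that is, once around $2\pi im$ in the positive sense. Then
$$
b_mJ=J+\ell_m(J)I_m,\quad\text{where }\ell_m(J)=\sum_la_lc_{l,m}.
$$
This identity shows that $\ell_m(J)$ depends only on $J$. Since $\ell_m(I_m)=\kappa_m-1$, we find
\begin{equation}\label{eq:be}
b_m^eJ=J+[e]_m\,\ell_m(J)I_m,\qquad[e]_m=\frac{\kappa_m^e-1}{\kappa_m-1},\quad e\in\Z.
\end{equation}
Here $[e]_m$ is a Laurent polynomial in $\kappa$ and hence entire. So $\mathcal E$ is preserved when a cut is crossed in either direction. The universal covering of $\C\setminus2\pi i\Z$ is a tree of copies of $\Delta$ glued along cuts. It follows that {\it every function in $\mathcal E$ continues along every path in $\C\setminus2\pi i\Z$.}

\medskip
{\it Proof of Theorem \ref{thm:b}.}

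\medskip
Put $G(u)=\sqrt{2\pi}\,u^{-1/2+u/4}I(u)/(2\pi i)$. A turn around $0$ multiplies $u^{-1/2+u/4}$ by $1/\kappa(u)$. By Proposition \ref{prop:mon}, $G$ is therefore holomorphic in the strip $|\Im u|<2\pi$ with $0$ removed. Lemma \ref{lem:local} gives $G(u)=O(|u|^{-1/2})$, so the singularity at $0$ is removable. The points $\pm2\pi i$ are branch points because $c_{0,\pm1}\ne0$. Hence the radius of convergence is $2\pi$.

To prove (\ref{eq:G}) we let $u\to0^+$ and take $R'=u^{-1/2}$ in Lemma \ref{lem:int}. On $\mathcal C$,
$$
e^{u\Phi_0(w)}=e^{Cu}e^{uw^2/2}w^{u/2}\Big(\sum_{k<n}q_k(u)w^{-2k}+O(|w|^{-2n})\Big).
$$
Rescaling $w$ by $u^{-1/2}$ shows that the error term contributes $O(u^{n+1/2})$ to $I(u)$. The other terms are evaluated by Hankel's formula
$$
\frac1{2\pi i}\int_{\mathcal C}e^{uw^2/2}w^{1-2s}\,dw=\frac{(u/2)^{s-1}}{2\Gamma(s)}
$$
with $s=k+\frac32-\frac u4$, and (\ref{eq:G}) follows.\hfill$\square$

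\section{The Riemann surface of the density}

We have to show that the terms produced by (\ref{eq:be}) never cancel. The functions $u$ and $\kappa(u)$ are algebraically independent, so we can regard $c_{l,m}$ and $[e]_m$ as elements of $\C[\kappa,\kappa^{-1}][u]$, with $\kappa$ an indeterminate. Degrees are always taken with respect to $u$. Thus $\deg c_{l,m}=|l-m|$.

\begin{lem}\label{lem:indep}
The functions $I_l$, $l\in\Z$, are linearly independent over the ring of entire functions.
\end{lem}

\begin{proof}
Suppose that $\sum_{l\in A}a_lI_l=0$ with $A$ finite. Applying $\ell_m$ we get $\sum_{l\in A}a_lc_{l,m}=0$ for $m\in A$. The determinant of this system is a polynomial in $u$ and $\kappa$. It is not zero, because for $\kappa=0$ the matrix is triangular with $-1$ on the diagonal. Hence all $a_l$ vanish.
\end{proof}

\begin{lem}\label{lem:desc}
Let $0=n_0<n_1<\cdots<n_k=n$ be integers and let $x_1,\ldots,x_{k-1}\in\R\setminus\left]-1,0\right[$. Then
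$$
\Sigma=\sum_{0=i_0<i_1<\cdots<i_h=k}\frac{x_{i_1}\cdots x_{i_{h-1}}}{(n_{i_1}-n_{i_0})!\cdots(n_{i_h}-n_{i_{h-1}})!}\ne0,
$$
where the sum is over chains of all lengths $h\ge1$.
\end{lem}

\begin{proof}
For $U\subseteq\{1,\ldots,k-1\}$ let $\beta(U)\ge1$ be the number of permutations of $1,\ldots,n$ with descent set $\{n_j:j\in U\}$. The multinomial coefficient $n!/\prod_r(n_{i_r}-n_{i_{r-1}})!$ counts the permutations whose descent set is contained in $\{n_{i_1},\ldots,n_{i_{h-1}}\}$, see \cite[Section 1.4]{st}. Changing the order of summation we get
$$
n!\,\Sigma=\sum_U\beta(U)\prod_{j\in U}x_j\prod_{j\notin U}(1+x_j).
$$
The numbers $x_j$ and $1+x_j$ never have opposite signs, so all non-zero terms have the same sign. The term with $U=\{j:x_j\le-1\}$ is non-zero.
\end{proof}

\begin{prop}\label{prop:free}
Let $k\ge1$, let $0=\nu_0,\nu_1,\ldots,\nu_k$ be integers with $\nu_j\ne\nu_{j-1}$, and let $e_1,\ldots,e_k$ be non-zero integers. In
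$$
J_k=b_{\nu_k}^{e_k}\cdots b_{\nu_1}^{e_1}I_0
$$
the coefficient of $I_{\nu_k}$ has degree exactly $d_k=\sum_{j=1}^k|\nu_j-\nu_{j-1}|$.
\end{prop}

\begin{proof}
By (\ref{eq:be}) we have $J_k=\sum_{j=0}^ka_jI_{\nu_j}$, where $a_0=1$ and $a_j=[e_j]_{\nu_j}\sum_{i<j}a_ic_{\nu_i,\nu_j}$. Therefore
$$
a_k=\sum_{0=i_0<\cdots<i_h=k}\ \prod_{r=1}^h[e_{i_r}]_{\nu_{i_r}}\,c_{\nu_{i_{r-1}},\nu_{i_r}}.
$$
The term belonging to a chain has degree $\sum_r|\nu_{i_r}-\nu_{i_{r-1}}|\le d_k$. In the same way $\deg a_j\le d_j<d_k$ for $j<k$. It suffices to prove that the coefficient of $u^{d_k}$ in $a_k$ is not zero.

A chain gives degree $d_k$ if and only if it contains every index at which the sequence $(\nu_j)$ changes direction. The coefficient of $u^{d_k}$ is thus a product, with one factor for each maximal monotone run $\nu_r,\ldots,\nu_{r+s}$. For such a run put $n_j=|\nu_{r+j}-\nu_r|$, and for $1\le j\le s$ put
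$$
x_j=\begin{cases}
-[e_{r+j}]_{\nu_{r+j}}&\text{if the run decreases},\\
\kappa_{\nu_{r+j}}[e_{r+j}]_{\nu_{r+j}}&\text{if the run increases}.
\end{cases}
$$
By (\ref{eq:c}) the factor of the run is $B_1^{n_s}x_s\Sigma$ in the first case and $\overline{B_1}^{\,n_s}x_s\Sigma$ in the second. Here $\Sigma$ is the sum of Lemma \ref{lem:desc} with $k=s$.

These factors are Laurent polynomials in $\kappa$, and we evaluate them at $\kappa=1$. Then $\kappa_m=e^{-\pi^2m}>0$, and
$$
[e]_m=1+\kappa_m+\cdots+\kappa_m^{e-1}\quad(e\ge1),\qquad[e]_m=-(\kappa_m^{-1}+\cdots+\kappa_m^{e})\quad(e\le-1).
$$
Consequently each of $-[e]_m$ and $\kappa_m[e]_m$ is either positive or at most $-1$. By Lemmas \ref{lem:B} and \ref{lem:desc} no factor vanishes.
\end{proof}

{\it Proof of Theorem \ref{thm:a}.}

\medskip
The map $t=e^{-u}$ is a covering of $\C\setminus\{0,1\}$ by $\C\setminus2\pi i\Z$, and $\mathcal D(e^{-u})=I_0(u)/(2\pi iu)$. So $\mathcal D$ continues along every path by Section 3, and homotopic paths give the same germ.

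For the converse we must show that a loop which returns $\mathcal D$ to itself is null-homotopic. We may take $t=e^{-1}$ as base point. The loop lifts to a path from $1$ to $1+2\pi in$ for some $n\in\Z$. This path is homotopic to a loop at $1$ followed by the vertical segment. Let $J\in\mathcal E$ be the continuation of $I_0$ along that loop. The assumption means that
$$
\frac{J(u)}u=\frac{I_n(u)}{u-2\pi in}.
$$
By Lemma \ref{lem:indep} the coefficient of $I_n$ in $J$ is $u/(u-2\pi in)$. Since it is entire, we get $n=0$ and $J=I_0$.

The fundamental group of $\C\setminus2\pi i\Z$ is freely generated by the loops which cross one cut once. Writing our loop as a reduced word, we have
$$
J=b_{\nu_k}^{e_k}\cdots b_{\nu_1}^{e_1}b_0^eI_0=\kappa^eJ_k,
$$
where $e\in\Z$, $k\ge0$, $J_0=I_0$, and the $\nu_j,e_j$ are as in Proposition \ref{prop:free}. If $k\ge1$, one coefficient of $J$ has positive degree. By Lemma \ref{lem:indep} this contradicts $J=I_0$. Hence $k=0$, and then $\kappa^e=1$ forces $e=0$. The word is empty, so the loop is null-homotopic.\hfill$\square$

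\section{The zeros of $f$ and their weights}

The spherical derivative $f^\#=f'/(1+f^2)$ is continuous and positive on $\R$. By (\ref{eq:pf}) it equals $1/\rho_\xi$ at a zero $\xi$ and at the poles $\xi-l$, $l\ge1$. Differentiating (\ref{eq:fe}) we find
\begin{equation}\label{eq:sph}
f^\#(s)=\frac{f(s)^2+4}{f(s)^2+1}\,f^\#(s+1).
\end{equation}
Distinct zeros are incongruent modulo $1$, because the points $\xi-l$ are poles. We can thus define $r(s)=\rho_\xi$ if $s\in\xi+\Z$ for some $\xi\in Z$, and $r(s)=0$ for all other real $s$.

\begin{lem}\label{lem:r}
For $s\in\R$ we have $r(s)\le\rho_0$, and $f^\#(s-n)$ increases to $1/r(s)\in\left]0,\infty\right]$ when $n\to\infty$.
\end{lem}

\begin{proof}
Since $\psi'\ge1$ on $\R\setminus\{0\}$ and $f$ is concave on $]-1,\infty[$, we have $f'(\xi_{p,k})\ge f'(\xi_{p,k}+p)\ge f'(0)$. This is the first claim. The sequence increases by (\ref{eq:sph}), and it is eventually equal to $1/r(s)$ if $r(s)>0$. If $r(s)=0$, the numbers $f(s-n)$ form an orbit of $\psi$ in $\R$. It visits $[-1,1]$ infinitely often, because $\psi(t)^2\le t^2-1$ for $|t|\ge1$. At each visit the factor in (\ref{eq:sph}) is at least $5/2$.
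\end{proof}

\begin{lem}\label{lem:E}
For $z\in\HH$ and $y=\Im z$ we have $|E(z)-z|\le Ky^{-2}$. If $z\to s\in\R$ in $\HH$, then
\begin{equation}\label{eq:Eloc}
E(z)=\frac{r(s)^2}{2(z-s)^2}+o(y^{-2}).
\end{equation}
\end{lem}

\begin{proof}
The function $E(z)-z$ is periodic and decays exponentially for $y\to\infty$. For the first claim we may therefore assume $0\le\Re z\le1$ and $y\le1$. There $f$ is bounded and $\Im f(z)\ge\rho_0y/|z+1|^2$ by (\ref{eq:pf}), so Lemma \ref{lem:global} gives the bound.

For the second claim we apply Lemma \ref{lem:global} to $E(z)=\Phi_1(w)+n$, where $w=f(z-n)$. If $r(s)>0$, we choose $n$ so that $s-n$ is a pole. Then $w=-r(s)/(z-s)+O(1)$ and $\Im w\ge r(s)y/|z-s|^2$, which gives (\ref{eq:Eloc}). If $r(s)=0$, then for each $n$ the point $w$ has a finite non-zero limit and $\Im w\sim f'(s-n)y$. Hence
$$
\limsup_{z\to s}y^2|E(z)|\le K/f'(s-n)^2,
$$
with $K$ independent of $n$. The right-hand side tends to $0$ by Lemma \ref{lem:r}.
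\end{proof}

{\it Proof of Theorem \ref{thm:c}.}

\medskip
Since $\mathcal R$ is right-continuous, it suffices to consider large $x$ with $-x\notin Z$.

\medskip
1. {\it An integral for the remainder.} By Lemma \ref{lem:E} there is a constant $\tau_0$ such that $|E(z)-z|\le x/2$ on the half-line $z=-x+iy$, $y\ge\tau_0/\sqrt{2x}$. The identity
\begin{equation}\label{eq:fg}
f(z)=g(E(z))
\end{equation}
holds for large $y$, where $f(z)\in S_1$. By analytic continuation it holds on the whole half-line.

Put $U(z)=\int_{z-1}^zf$ and $V(z)=\int_{z-1}^zg$. Then $U'=1/f$ and $V'=1/g$ by (\ref{eq:fe}) and (\ref{eq:g}). As $U$ is real on $]0,\infty[$, formula (\ref{eq:pf}) gives $\Im U(z)=\sum\rho_\xi\arg(z-\xi)$ in $\HH$. This tends to $\pi N(x)$ for $z\to-x$. Also $(U-V)(-x+iy)\to0$ for $y\to\infty$ by (\ref{eq:fg}). Therefore
$$
\pi N(x)=\Im V(-x)-\Re\int_0^\infty\left(\frac1f-\frac1g\right)(-x+iy)\,dy.
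$$
Since $g''(s)=O(|s|^{-3/2})$, we have $V(-x)=w+O(x^{-3/2})$ with $w=g(-x-\frac12)$. By (\ref{eq:formal}),
$$
-w^2=2x+\tfrac12\log(2x)+2C+1+\tfrac{i\pi}2+O(x^{-1}\log x).
$$
Hence $\Im V(-x)$ equals the square root in the theorem up to $O(x^{-3/2}\log x)$. Define
$$
h_x(\tau)=\frac{\sqrt{2x}}{f(-x+i\tau/\sqrt{2x})},\qquad k_x(\tau)=\frac{\sqrt{2x}}{g(-x+i\tau/\sqrt{2x})}.
$$
We have shown that
\begin{equation}\label{eq:rem}
2\pi x\mathcal R(x)=-\int_0^\infty\Re\big(h_x(\tau)-k_x(\tau)\big)\,d\tau+o(1).
\end{equation}

\medskip
2. {\it The limit of the integrand.} By (\ref{eq:g}), $k_x\to-i$ locally uniformly on $[0,\infty[$. Every sequence of values $x\to\infty$ has a subsequence along which
$$
-x=s_x-n_x,\quad n_x\in\Z,\quad s_x\to s\in\R,\quad\sqrt{2x}\,(s_x-s)\to a\in[-\infty,\infty].
$$
Put $r=r(s)$ and $\sigma=a+i\tau$, with the convention $r/\sigma=0$ if $a$ is infinite. For fixed $\tau\ge\tau_0$, formula (\ref{eq:Eloc}) gives
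$$
E(-x+i\tau/\sqrt{2x})=E(s_x+i\tau/\sqrt{2x})-n_x=-x\left(1-r^2/\sigma^2+o(1)\right).
$$
By (\ref{eq:fg}) and (\ref{eq:g}) it follows that
$$
h_x(\tau)\to h(\tau):=-i\left(1-r^2/\sigma^2\right)^{-1/2}.
$$
The functions $h_x$ map $\Re\tau>0$ into the lower half-plane. By Vitali's theorem the convergence is locally uniform in $\Re\tau>0$.

\medskip
3. {\it Passage to the limit.} For $\tau\ge\tau_0$ we get from (\ref{eq:fg}), (\ref{eq:g}) and Lemma \ref{lem:E} that
$$
|h_x(\tau)-k_x(\tau)|\le K\sqrt x\cdot x^{-3/2}\cdot x\tau^{-2}=K\tau^{-2}.
$$
Near $\tau=0$ we use a device of Pleijel \cite{pl}. By (\ref{eq:pf}), $h_x$ is a sum of positive multiples of functions $1/(b+i\tau)$ with real $b\ne0$. Put $\phi=\arctan(\epsilon/b)$. The inequality $|\phi-\sin\phi\cos\phi|\le\pi\sin^2\phi$ reads
$$
\left|\int_0^\epsilon\Re\frac1{b+i\tau}\,d\tau-\epsilon\,\Re\frac1{b+i\epsilon}\right|\le-\pi\epsilon\,\Im\frac1{b+i\epsilon}.
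$$
Summation gives $|\int_0^\epsilon\Re h_x\,d\tau|\le5\epsilon|h_x(\epsilon)|$. This bound converges to $5\epsilon|h(\epsilon)|$, which is $O(\sqrt\epsilon)$.

We may thus pass to the limit in (\ref{eq:rem}). The limit is $0$ if $a$ is infinite. Otherwise
$$
(h+i)\,d\tau=d\left(\sigma-\sigma(1-r^2/\sigma^2)^{1/2}\right),
$$
and we obtain
$$
2\pi x\mathcal R(x)\to\begin{cases}
a,&|a|\le r,\\
a-\operatorname{sgn}(a)\sqrt{a^2-r^2},&|a|>r.
\end{cases}
$$
In all cases the limit has modulus at most $r$, and $r\le\rho_0$ by Lemma \ref{lem:r}. On the other hand, every $a\in[-\rho_0,\rho_0]$ occurs with $s=0$ and $r=\rho_0$ for a suitable sequence. This proves the theorem.\hfill$\square$

\medskip
{\it Proof of Theorem \ref{thm:d}.}

\medskip
For $\xi=\xi_{p,k}$ put $t_l=|f(\xi+l)|$, $0\le l\le p$. By (\ref{eq:fe}),
\begin{equation}\label{eq:t}
t_0=0,\qquad t_{l+1}=\tfrac12\Big(\sqrt{t_l^2+4}\pm t_l\Big).
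\end{equation}
Every choice of signs occurs. Indeed, (\ref{eq:t}) implies $\psi^{\circ p}(-t_p)=0$, and $f$ takes the value $-t_p$ in $]-1,0[$. By induction $t_l\le f(l)$, with equality when all signs are plus.

For $0\le n\le p$ we apply (\ref{eq:sph}) along $\xi+l$ and along the integers, and get
$$
\frac1{\rho_\xi}=f^\#(\xi+p-n)\prod_{l=0}^{p-n-1}\frac{t_l^2+4}{t_l^2+1}\ \ge\ f^\#(\xi+p-n)\,\frac{f^\#(0)}{f^\#(p-n)}.
$$
Here $f^\#(0)=1/\rho_0$, and $f^\#(p-n)\sim(2p)^{-3/2}$ for fixed $n$ by (\ref{eq:fas}). By Lemma \ref{lem:r} and Dini's theorem, the minimum of $f^\#$ on $[-n-1,-n]$ tends to $1/\rho_0$. Letting first $p$ and then $n$ tend to infinity, we obtain
$$
\limsup_{p\to\infty}\,(2p)^{3/2}\max_k\rho_{p,k}\le\rho_0^2.
$$
Now take $n=0$ and all signs plus. Then the inequality for $1/\rho_\xi$ is an equality, and $\xi+p\to-1$ because $f(\xi+p)=-f(p)$. Since $f^\#(-1)=1/\rho_0$, the first assertion follows.

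For the second assertion we use $\omega=f'/(f^2+\frac52)$, which is continuous and positive on $[-1,0]$. A calculation with (\ref{eq:fe}) gives
$$
\frac{\omega(\xi+l-1)}{\omega(\xi+l)}=\frac{(t_l^2+1)(t_l^2+\frac52)}{t_l^4+\frac12t_l^2+1}=3-\frac{2(t_l^2-\frac12)^2}{t_l^4+\frac12t_l^2+1},\quad1\le l\le p.
$$
Hence $1/\rho_\xi=\frac52\omega(\xi)\le K3^p$ for every $k$. With the minus sign, the map in (\ref{eq:t}) is a contraction of $[0,\infty[$ with Lipschitz constant $\frac12$ and fixed point $1/\sqrt2$. So if all signs are minus, the ratios above are positive numbers of the form $3-O(4^{-l})$ which do not depend on $p$. For this zero $1/\rho_\xi\ge3^p/K$.\hfill$\square$

\end{document}
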